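\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\rate}{\mathbf r}
\title{Polynomial rates of IP$_r^*$-recurrence and nilsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bergelson and Leibman proved that a minimal system is an inverse limit of nilsystems if and only if each of its sets of returns is an IP$_r^*$-set for some $r$. We show that for returns to an $\eps$-ball in a nilmanifold, $r$ can be taken polynomial in $1/\eps$, and that the same holds for polynomial (VIP) recurrence. For tori the exponent is linear in the dimension, which is the optimal order. The rate of recurrence separates nilsystems from their inverse limits: a minimal system is a nilsystem if and only if its space is locally connected and its rate is polynomial in some compatible metric. We also prove a finite, quantitative form of the theorem of Cao and Zhao on sums with bounded gaps, valid for all polynomial mappings.
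\end{abstract}

\section{Introduction}

Let $T$ be a homeomorphism of a compact metric space $(X,\rho)$. For $x\in X$ and $\eps>0$, consider the \emph{set of returns} $R_\eps(x)=\{n\in\Z:\rho(T^nx,x)<\eps\}$. Several classes of systems can be recognized from the additive structure of these sets. For instance, Furstenberg showed that $(X,T)$ is distal exactly when every $R_\eps(x)$ meets the set of finite sums of every infinite sequence of integers (\cite{F}, Theorem~9.11).

Write $[1,r]=\{1,\dots,r\}$. A set $E\subseteq\Z$ is an \emph{IP$_r^*$-set} if for any $n_1,\dots,n_r\in\Z$ there is a nonempty $\alpha\subseteq[1,r]$ with $\sum_{i\in\alpha}n_i\in E$. A \emph{nilsystem} is a translation on a nilmanifold $G/\Gamma$, where $G$ is a nilpotent Lie group and $\Gamma$ is a discrete cocompact subgroup. A \emph{pre-nilsystem} is an inverse limit of a sequence of nilsystems. Using the structure theorem of \cite{HKM} in one direction, Bergelson and Leibman obtained the following result.

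\begin{theorem}[\cite{BL}, Theorem 0.2]\label{BL}
A minimal system is a pre-nilsystem if and only if each of its sets of returns is an IP$_r^*$-set for some $r$.
\end{theorem}

Their proof rests on the polynomial Hales--Jewett theorem, and no bound for $r$ is given. They also observe that recurrence properties of this kind pass to inverse limits, and so cannot single out the nilsystems themselves. The purpose of this paper is to bound $r$ by a power of $1/\eps$ and to show that such a bound does distinguish nilsystems.

Let $\rate(\eps)$ be the least $r$ such that $R_\eps(x)$ is an IP$_r^*$-set for all $x\in X$. Call a system \emph{polynomially recurrent} if, for some metric compatible with its topology and some $C$, one has $\rate(\eps)\le C\eps^{-C}$ for all $\eps\in(0,1/2]$. From now on $\eps$ always lies in this range.

\begin{theorem}\label{char}
Let $(X,T)$ be a minimal system.

{\rm(i)} It is polynomially recurrent if and only if it is a pre-nilsystem and $X$ has finite topological dimension.

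{\rm(ii)} It is a nilsystem if and only if it is polynomially recurrent and $X$ is locally connected.
\end{theorem}

Neither condition in (ii) can be dropped, as odometers and minimal rotations of the infinite-dimensional torus show.

The bound on $r$ holds for polynomial mappings as well. Let $\F(A)$ denote the set of subsets of a finite set $A$. A mapping $\varphi$ from $\F(A)$ to an abelian group has a unique expansion $\varphi(\alpha)=\sum_{u\subseteq\alpha}c(u)$. We call the $c(u)$ its \emph{coefficients}, and say that $\varphi$ is \emph{polynomial of degree $\le d$} if $c(u)=0$ for $|u|>d$.

By a \emph{filtered nilmanifold of degree $\le d$} we mean $X=G/\Gamma$, with $G$ connected and simply connected, together with closed connected subgroups
\[
G=G_1\supseteq G_2\supseteq\dots\supseteq G_{d+1}=\{1\}
\]
such that $[G_i,G_j]\subseteq G_{i+j}$ and $\Gamma\cap G_j$ is cocompact in $G_j$. We fix a Riemannian metric $\rho$ on $X$ and put
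\[
\kappa=\prod_{j=1}^d\bigl(1+\dim G_j/G_{j+1}\bigr).
\]
Let $\g_j$ be the Lie algebra of $G_j$, let $\g=\g_1$, and let $\g_j=0$ for $j>d$. A mapping $g$ from $\F(A)$ or $\Z^N$ to $G$ is \emph{polynomial} if, for every $j\geq 1$, $\log g$ modulo $\g_{j+1}$ is polynomial of degree $\le j$. Our main estimate is the following.

\begin{theorem}\label{main}
Let $X=G/\Gamma$ be a filtered nilmanifold of degree $\le d$. There are constants $C=C(X)$ and $c=c(d)$ with the following property. If $r\ge C\eps^{-c\kappa}$, then for any $x\in X$ and any polynomial mapping $g\colon\F([1,r])\to G$ with $g(\emptyset)=1$ there is a nonempty $\alpha\subseteq[1,r]$ such that $\rho(g(\alpha)x,x)<\eps$.
\end{theorem}

The exponent cannot be smaller than $\dim X$ (see Lemma~\ref{measure}). For polynomial mappings of degree $\le d$ into the $k$-dimensional torus we have $\kappa=k+1$, so in that case the exponent is optimal up to a factor depending only on $d$.

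A set $E\subseteq\Z^l$ is a \emph{VIP$^*_{d,r}$-set} if every polynomial mapping $\varphi\colon\F([1,r])\to\Z^l$ of degree $\le d$ with $\varphi(\emptyset)=0$ sends some nonempty set into $E$. Theorem~\ref{main} gives a polynomial bound in Theorem~0.5 of \cite{BL}.

\begin{corollary}\label{vip}
Let $G$ be connected, simply connected and nilpotent of class $s$, and let $X=G/\Gamma$ have dimension $k$. Let $g(n)=T_1^{p_1(n)}\cdots T_b^{p_b(n)}$, where $T_i\in G$, the $p_i\colon\Z^l\to\Z$ are polynomials of degree $\le a$, and $g(0)=1$. Then for every $x\in X$ the set $\{n\in\Z^l:\rho(g(n)x,x)<\eps\}$ is a VIP$^*_{d,r}$-set whenever $r\ge C\eps^{-ck^s}$. Here $C=C(X,a,d)$ and $c=c(s,a,d)$.
\end{corollary}

Every nilmanifold embeds, together with its translations, in one of this form (\cite{L}, 1.11). Hence a polynomial bound holds without the assumptions of connectedness.

In place of the polynomial Hales--Jewett theorem we use the following combinatorial fact. What matters is that the bound is polynomial in the \emph{logarithm} of the order of the group.

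\begin{theorem}\label{sym}
For every $d\in\N$ there is $C_d$ with the following property. Let $m,h\in\N$, let $H$ be an abelian group of order $\le2^h$, and let $r\ge(2mh)^{C_d}$. Then for any polynomial mapping $\varphi\colon\F([1,r])\to H$ of degree $\le d$ there are pairwise disjoint nonempty sets $B_1,\dots,B_m\subseteq[1,r]$ such that $\varphi(\bigcup_{i\in\beta}B_i)$ depends only on $|\beta|$, for $\beta\subseteq[1,m]$.
\end{theorem}

The case $d=1$ is the sunflower argument with which Erd\H os and S\'ark\"ozy \cite{ES} found arithmetic progressions among subset sums. Theorem~\ref{sym} reduces Theorem~\ref{main} to a problem in one integer variable, to which Maynard's theorem \cite{M} on small fractional parts applies.

One can also restrict the shape of $\alpha$. Say that $\alpha$ \emph{has gaps $\le d$} if its consecutive elements differ by at most $d$. Host and Kra \cite{HK} asked whether, for any infinite sequence $(n_i)$, every set of returns of a $d$-step nilsystem contains a sum $\sum_{i\in\alpha}n_i$ with $\alpha$ nonempty and of gaps $\le d$. Konieczny \cite{K} obtained gaps $\le4d$ for all polynomial mappings into nilmanifolds of degree $d$, and gaps $\le d$ for tori. Cao and Zhao \cite{CZ} recently answered the question affirmatively. Their proof uses the Ellis group, and concerns the mappings $\alpha\mapsto T^{\sum_{i\in\alpha}n_i}$ for an infinite sequence. We obtain gaps $\le d$ for all polynomial mappings, inside an interval whose length is bounded independently of the mapping. Put $\exp_0(t)=t$ and $\exp_{i+1}(t)=2^{\exp_i(t)}$.

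\begin{theorem}\label{gaps}
If $r\ge\exp_{d-1}(C\eps^{-C})$, with a suitable $C=C(X)$, then the set $\alpha$ in Theorem~\ref{main} can be chosen to have gaps $\le d$.
\end{theorem}

For $d\ge2$ the gap $d$ cannot be lowered. Indeed, the mapping $\alpha\mapsto\frac12\#\{i\in\alpha: i+1,\dots,i+d-1\notin\alpha\}$ has degree $d$ and equals $\frac12$ on every nonempty set with gaps $\le d-1$.

Two questions are not settled here. We do not know whether Theorem~\ref{gaps} holds with a polynomial bound when $d\ge2$, or whether $\kappa$ can be replaced by $\dim X$ in Theorem~\ref{main} for all nilmanifolds.

Section~\ref{S1} contains the proof of Theorem~\ref{sym}, and Section~\ref{S2} deduces Theorem~\ref{main} and Corollary~\ref{vip} from it. Theorem~\ref{gaps} is proved in Section~\ref{S3}, and Theorem~\ref{char} in Section~\ref{S4}.

\section{Symmetric subpolynomials of polynomial mappings}\label{S1}

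Let $\varphi\colon\F(A)\to H$ have coefficients $c(u)$. We borrow some terminology from \cite{BL}. A \emph{disjoint $m$-subcollection} in $A$ is a family $B$ of $m$ pairwise disjoint nonempty subsets of $A$. It defines the \emph{subpolynomial} $\varphi_B(\beta)=\varphi(\bigcup\beta)$ on $\F(B)$.

For $w\subseteq B$, write $u\prec w$ if $u\subseteq\bigcup w$ and $u$ meets every member of $w$. The coefficients of $\varphi_B$ are
\begin{equation}\label{coef}
c_B(w)=\sum_{u\prec w}c(u).
\end{equation}
In particular, passing to a subpolynomial does not raise the degree. A subpolynomial of a subpolynomial of $\varphi$ is again a subpolynomial of $\varphi$.

Call $\varphi$ \emph{symmetric} if $\varphi(\alpha)$ depends only on $|\alpha|$, or equivalently, if $c(u)$ depends only on $|u|$. Let $S_d(m,h)$ be the least $r$ such that, whenever $|A|\ge r$ and $|H|\le2^h$, every polynomial mapping $\F(A)\to H$ of degree $\le d$ has a symmetric subpolynomial on a disjoint $m$-subcollection. Theorem~\ref{sym} asserts that $S_d(m,h)\le(2mh)^{C_d}$.

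We begin with the linear case. The sunflower lemma \cite{ER2} states that among more than $h!\,(m-1)^h$ distinct sets of cardinality $h$ there are $m$ whose pairwise intersections all coincide.

\begin{lemma}\label{lin}
$S_1(m,h)\le2mh^2$.
\end{lemma}

\begin{proof}
We may assume that $m\ge2$. A set of $2mh^2$ elements has at least $(2mh)^h$ subsets of cardinality $h$. At least $(mh)^h>h!\,(m-1)^h$ of them share a value of $\varphi$. Among these we find $K\cup B_1,\dots,K\cup B_m$, where $K,B_1,\dots,B_m$ are pairwise disjoint. The $B_i$ are nonempty, and $\sum_{a\in B_i}c(\{a\})$ does not depend on $i$. Hence the subpolynomial on $\{B_1,\dots,B_m\}$ is symmetric.
\end{proof}

For higher degrees we divide the variables into groups and first symmetrize the terms that involve more than one group. Let $A=V_1\cup\dots\cup V_s$ be a partition. Call $u\subseteq A$ \emph{mixed} if it meets at least two of the $V_t$. We say that $\varphi$ is \emph{$\ell$-regular} if the following holds for every $t$ and every mixed $u$ that meets fewer than $\ell$ of the sets $V_{t+1},\dots,V_s$: the coefficient $c(u)$ does not change when $u\cap V_t$ is replaced by another subset of $V_t$ of the same cardinality.

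Every mapping is $0$-regular. If $\varphi$ has degree $\le d$ and is $d$-regular, then the coefficient of a mixed set $u$ depends only on the numbers $|u\cap V_1|,\dots,|u\cap V_s|$.

\begin{lemma}\label{reg}
Let $m\ge d\ge2$ and $|H|\le 2^h$. Let $\varphi\colon\F(A)\to H$ have degree $\le d$ and be $\ell$-regular, and assume that $|V_t|\ge S_{d-1}(m,(sm)^dh)$ for all $t$. Then there are disjoint $m$-subcollections $W_t$ in $V_t$ such that $\varphi_W$ is $(\ell+1)$-regular with respect to the partition $W=W_1\cup\dots\cup W_s$.
\end{lemma}

\begin{proof}
Fix $d$-element subsets $D_t\subseteq V_t$. We choose $W_1,\dots,W_s$ in this order. Suppose that $W_1,\dots,W_{t-1}$ have been chosen. For each pair
\[
y\subseteq W_1\cup\dots\cup W_{t-1},\qquad z\subseteq D_{t+1}\cup\dots\cup D_s,\qquad 1\le|y|+|z|\le d-1,
\]
let $\psi_{y,z}\colon\F(V_t)\to H$ be the mapping with coefficients
\[
c_{y,z}(v)=\sum_{u\prec y}c(u\cup v\cup z),\qquad v\subseteq V_t.
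\]
Since $u\cup z\ne\emptyset$ in every term, $\psi_{y,z}$ has degree $\le d-1$. There are at most $(sm)^d$ pairs $(y,z)$. So the $\psi_{y,z}$ together form one polynomial mapping of degree $\le d-1$ into a group of order at most $2^{(sm)^dh}$. Choose $W_t$ so that all the subpolynomials $(\psi_{y,z})_{W_t}$ are symmetric.

To check regularity, let $w\subseteq W$ be mixed. Write $w=y\cup w_t\cup w_+$, where $y$, $w_t$ and $w_+$ are the parts of $w$ before $W_t$, in $W_t$ and after $W_t$. Assume that $w_t\ne\emptyset$ and that $w_+$ meets at most $\ell$ groups. By \eqref{coef},
\[
c_W(w)=\sum_{u_+\prec w_+}\Bigl(\sum_{v\prec w_t}\sum_{u\prec y}c(u\cup v\cup u_+)\Bigr).
\]
Fix $u_+$. If $|y|+|u_+|\ge d$, the expression in parentheses vanishes. Otherwise choose $z\subseteq D_{t+1}\cup\dots\cup D_s$ having as many elements in each group as $u_+$ has. Then $1\le|y|+|z|\le d-1$, because $w$ is mixed.

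The set $u_+$ meets at most $\ell$ groups, so each of these is followed by fewer than $\ell$ groups that meet $u\cup v\cup u_+$. Applying $\ell$-regularity to one group at a time, we get $c(u\cup v\cup u_+)=c(u\cup v\cup z)$. The expression in parentheses therefore equals $\sum_{v\prec w_t}c_{y,z}(v)$. This is the coefficient of $(\psi_{y,z})_{W_t}$ at $w_t$, and it depends on $w_t$ only through $|w_t|$.
\end{proof}

The terms that involve a single group will be symmetrized by summing over permutations. We need the following theorem of Kuperberg, Lovett and Peled \cite{KLP}. There is an absolute constant $c$ such that for $m\ge d$ one can find $L\le(cm)^{cd}$ permutations $\pi_1,\dots,\pi_L$ of $[1,m]$ for which, given distinct $i_1,\dots,i_d$, the tuples $(\pi_l(i_1),\dots,\pi_l(i_d))$, $l\in[1,L]$, run equally often through all $d$-tuples of distinct elements.

\begin{proof}[Proof of Theorem~\ref{sym}]
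We use induction on $d$, starting from Lemma~\ref{lin}. Let $d\ge2$; we may assume that $m\ge d$. Take $\pi_1,\dots,\pi_L$ as above and put
\[
s=S_1(L,m^dh),\qquad m_d=m,\qquad m_\ell=S_{d-1}\bigl(m_{\ell+1},(sm_{\ell+1})^dh\bigr)\quad(\ell=d-1,\dots,0).
\]
By the induction hypothesis, $sm_0$ is at most a power of $2mh$ whose exponent depends only on $d$. We will show that $S_d(m,h)\le sm_0$.

Take $s$ disjoint groups of $m_0$ variables and apply Lemma~\ref{reg} $d$ times. After passing to a subpolynomial, we may assume that $\varphi$ is defined on $\F([1,s]\times[1,m])$ and is $d$-regular with respect to the groups $\{t\}\times[1,m]$. Writing $\alpha=\bigcup_t\{t\}\times\alpha_t$, we have
\[
\varphi(\alpha)=\sum_{t=1}^s\varphi_t(\alpha_t)+Q(|\alpha_1|,\dots,|\alpha_s|).
\]
Here $Q$ collects the constant term and the mixed terms, and each $\varphi_t$ is a polynomial mapping $\F([1,m])\to H$ of degree $\le d$ that vanishes at $\emptyset$.

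Such mappings form a group of order at most $2^{m^dh}$. Apply the definition of $s$ to the linear mapping $\tau\mapsto\sum_{t\in\tau}\varphi_t$. We obtain pairwise disjoint nonempty sets $\tau_1,\dots,\tau_L\subseteq[1,s]$ such that $\psi=\sum_{t\in\tau_l}\varphi_t$ does not depend on $l$. Put
\[
B_i=\bigcup_{l=1}^L\tau_l\times\{\pi_l(i)\},\qquad i\in[1,m].
\]
These sets are nonempty and pairwise disjoint.

For $\alpha=\bigcup_{i\in\beta}B_i$ we have $\alpha_t=\pi_l(\beta)$ if $t\in\tau_l$, and $\alpha_t=\emptyset$ for the remaining $t$. So the term $Q$ depends only on $|\beta|$. The other terms add up to
\[
\sum_{l=1}^L\psi(\pi_l(\beta))=\sum_{u\subseteq\beta,\ |u|\le d}\ \sum_{l=1}^Lc_\psi(\pi_l(u)),
\]
where $c_\psi$ denotes the coefficients of $\psi$. The sets $\pi_l(u)$ run equally often through all subsets of $[1,m]$ of cardinality $|u|$. Hence the inner sum depends only on $|u|$, and $\varphi(\alpha)$ depends only on $|\beta|$.
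\end{proof}

For real-valued mappings we get the following consequence, in which $|\cdot|$ is the maximum norm.

\begin{corollary}\label{real}
Let $\varphi\colon\F([1,r])\to\R^k$ have degree $\le d$, with $\varphi(\emptyset)=0$ and all coefficients of norm $\le M$, where $M\ge1$. Let $0<\eta<1$, put $h=\lceil k\log_2(3Mr^{2d}/\eta)\rceil$, and assume that $r\ge(2mh)^{C_d}$. Then there are nonempty sets $\alpha_1,\dots,\alpha_m\subseteq[1,r]$ and a polynomial $p\colon\R\to\R^k$ with $p(0)=0$ such that
\[
|\varphi(\alpha_n)-p(n)|\le\eta,\qquad n=1,\dots,m.
\]
The degree of each coordinate of $p$ is at most that of the same coordinate of $\varphi$.
\end{corollary}

\begin{proof}
Round the coordinates of all coefficients toward zero to multiples of $\delta=\eta/r^d$. At most $r^d$ coefficients are nonzero, so the resulting mapping $\varphi'$ is within $\eta$ of $\varphi$. The mapping $\varphi'/\delta$ takes values in $\Z^k$ and is bounded by $Y=Mr^{2d}/\eta$. Its distinct values remain distinct modulo $\lfloor2Y\rfloor+1\le3Y$.

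Theorem~\ref{sym}, applied to this reduction, gives a symmetric subpolynomial of $\varphi'$ on some $\{B_1,\dots,B_m\}$. Let $c_j$ be its coefficient at the sets of cardinality $j$. Take $\alpha_n=B_1\cup\dots\cup B_n$ and $p(n)=\sum_{j\ge1}\binom njc_j$.
\end{proof}

\section{Returns of polynomial mappings in nilmanifolds}\label{S2}

In this section and the next, $X=G/\Gamma$ is a filtered nilmanifold of degree $\le d$ and $x_0=\Gamma$. The letter $C$ denotes constants that depend only on $X$, including its filtration and metric. The letter $c$, used as an exponent, denotes constants that depend only on $d$. We give $\g$ the maximum norm with respect to a basis that contains a basis of each $\g_j$.

All Riemannian metrics on $X$ are equivalent, so we may assume that $\rho$ comes from a right-invariant metric on $G$. Then for $v,w\in\g$ and $x\in X$,
\begin{equation}\label{lip}
\rho(\exp(v)x,x)\le C|v|,\qquad \rho(\exp(v)x_0,\exp(w)x_0)\le C(1+|v|+|w|)^d\,|v-w|.
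\end{equation}
The second inequality follows from the first, since $\log(\exp(v)\exp(-w))$ is a polynomial of degree $\le d$ that vanishes for $v=w$.

A mapping $g\colon\Z^N\to G$ is polynomial exactly when
\[
\log g(z)=\sum_{\nu\in\Z_{\ge0}^N}\binom z\nu c(\nu),\qquad c(\nu)\in\g_{|\nu|}\ \text{ for }\nu\ne0,
\]
where $\binom z\nu=\prod_i\binom{z_i}{\nu_i}$ and $|\nu|=\sum_i\nu_i$. We call the $c(\nu)$ the \emph{coefficients} of $g$. The polynomial mappings on $\F([1,r])$, identified with $\{0,1\}^r$, are the restrictions of those on $\Z^r$. By the Baker--Campbell--Hausdorff formula and the inclusions $[\g_i,\g_j]\subseteq\g_{i+j}$, polynomial mappings form a group. They are also preserved by linear substitutions of the variables.

Any $x\in X$ can be written as $ax_0$ with $a$ in a fixed compact set. The translations by such $a$ are uniformly Lipschitz, and $g(\alpha)x=a\,(a^{-1}g(\alpha)a)x_0$. It therefore suffices to prove Theorems~\ref{main} and~\ref{gaps} for $x=x_0$.

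The next two statements are proved by standard arguments of quantitative nilmanifold theory (cf.\ \cite{GT}).

\begin{lemma}\label{norm}
There is $M=M(X)\ge1$ with the following property. For any $N$ and any polynomial mapping $g\colon\Z^N\to G$ with $g(0)=1$, there is a polynomial mapping $g'$ with $g'(0)=1$ and coefficients of norm $\le M$ such that $g'(z)x_0=g(z)x_0$ for all $z$.
\end{lemma}

\begin{proof}
We treat the indices $\nu$ with $1\le|\nu|\le d$ one at a time, in order of increasing $|\nu|$. At the step $\nu$ we have $\log g(\nu)=b+c(\nu)$, where $b=\sum_{\nu'<\nu}\binom\nu{\nu'}c(\nu')$. The vector $b$ is bounded in terms of $d$ and of the bounds already obtained for $|\nu'|<|\nu|$. Since $\g_{|\nu|}$ is an ideal, $g(\nu)=\exp(b)y$ with $y\in G_{|\nu|}$.

Choose $\gamma\in\Gamma\cap G_{|\nu|}$ so that $y\gamma$ lies in a fixed compact set, and replace $g(z)$ by $g(z)\gamma^{\binom z\nu}$. Among the points $z\ge0$, this affects only those with $z\ge\nu$. A coefficient $c(\nu')$ is determined by the values at $0\le z\le\nu'$, so the coefficients treated earlier do not change. The new value $g(\nu)$ is bounded, and hence so is the new $c(\nu)$. The bound depends only on $X$ and $|\nu|$.
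\end{proof}

We use Maynard's theorem (\cite{M}, Theorem~1.1) in the following form. Let $f_1,\dots,f_k$ be real polynomials of degree $\le d$ that vanish at $0$, and let $0<\delta\le1/2$. Then there is a positive integer $q\le C(d,k)\,\delta^{-c(d)k}$ such that each $f_i(q)$ is within $\delta$ of an integer.

\begin{proposition}\label{one}
For any polynomial mapping $g\colon\Z\to G$ with $g(0)=1$ there is a positive integer $n\le C\eps^{-c\kappa}$ such that $\rho(g(n)x_0,x_0)<\eps$.
\end{proposition}

\begin{proof}
We show by downward induction on $j$ that if $g$ takes values in $G_j$, then $n$ can be found below $N_j(\eps)=C\eps^{-E_j}$, for a suitable $E_j$. We may take $E_{d+1}=0$.

Let $j\le d$, put $k_j=\dim G_j/G_{j+1}$, and let $g$ take values in $G_j$. The group $G_j/G_{j+1}$ is abelian, and the logarithm identifies it with $\g_j/\g_{j+1}$. The image of $\Gamma\cap G_j$ in it is a lattice. Modulo $\g_{j+1}$ we have $\log g(n)\equiv\sum_{i=1}^jn^iv_i$ with $v_i\in\g_j$.

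Put $N=N_{j+1}(\eps/2)$ and $\delta=\eps/(C_1N^d)$, where $C_1=C_1(X)$ is large. Apply Maynard's theorem to the coordinates of $q^iv_i$, $i\le j$, in a basis of the lattice. We obtain $q\le C\delta^{-ck_j}$ such that
\[
q^iv_i\equiv e_i+\log\gamma_i\pmod{\g_{j+1}},\qquad e_i\in\g_j,\quad|e_i|\le\delta,\quad\gamma_i\in\Gamma\cap G_j.
\]
The mapping
\[
g'(n)=\exp\Bigl(-\sum_{i\le j}n^ie_i\Bigr)\,g(qn)\prod_{i\le j}\gamma_i^{-n^i}
\]
is polynomial, takes values in $G_{j+1}$, and satisfies $g'(0)=1$. So there is a positive integer $n\le N$ with $\rho(g'(n)x_0,x_0)<\eps/2$. Since $g(qn)x_0=\exp(\sum_i n^ie_i)\,g'(n)x_0$, the first inequality in \eqref{lip} gives $\rho(g(qn)x_0,x_0)<\eps$.

We may therefore take $E_j=E_{j+1}+ck_j(1+dE_{j+1})$. Then $1+E_j\le(1+cdk_j)(1+E_{j+1})$, and so $E_1$ is at most $\kappa$ times a constant depending only on $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
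Let $m\le C\eps^{-c\kappa}$ be an integer that bounds $n$ in Proposition~\ref{one}, applied with $\eps/2$. By Lemma~\ref{norm} we may assume that the coefficients of $g$ have norm $\le M$. Then $|\log g(\alpha)|\le Mr^d$ for all $\alpha$.

Put $\eta=\eps/(C_1r^{d^2})$, where $C_1=C_1(X)$ is large. We apply Corollary~\ref{real} to $\log g$. There $h\le C\log(r/\eps)\le C\eps^{-1}\log r$, so the hypothesis $r\ge(2mh)^{C_d}$ holds for all $r\ge C(m/\eps)^{2C_d}$. This threshold has the form required in the theorem.

We obtain nonempty sets $\alpha_1,\dots,\alpha_m$ and a polynomial $p\colon\R\to\g$ with $p(0)=0$. By the statement about degrees, $n\mapsto\exp p(n)$ is a polynomial mapping $\Z\to G$. Hence $\rho(\exp(p(n))x_0,x_0)<\eps/2$ for some $n\in[1,m]$. By \eqref{lip},
\[
\rho\bigl(g(\alpha_n)x_0,\exp(p(n))x_0\bigr)\le Cr^{d^2}\eta\le\eps/2,
\]
and we can take $\alpha=\alpha_n$.
\end{proof}

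\begin{proof}[Proof of Corollary~\ref{vip}]
Let $G=G^{(1)}\supseteq G^{(2)}\supseteq\cdots$ be the lower central series, and put $G_j=G^{(\lceil j/(ad)\rceil)}$. This makes $X$ a filtered nilmanifold of degree $\le sad$, with $\kappa\le(1+k)^s$. If $\varphi\colon\F([1,r])\to\Z^l$ has degree $\le d$, then each $p_i\circ\varphi$ has degree $\le ad$. So the mappings $\alpha\mapsto T_i^{p_i(\varphi(\alpha))}$ are polynomial, and so is their product $g\circ\varphi$. Now apply Theorem~\ref{main}.
\end{proof}

\section{Returns along sets with bounded gaps}\label{S3}

We describe a set with bounded gaps by the places where residue classes modulo $d$ are switched on and off. A description of this kind, and a group generated by closed paths, are also the basis of the proof in \cite{CZ}. Here the role of the Ellis group is played by a finite-dimensional nilpotent group that depends only on $d$, built in the manner of the Magnus expansion.

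Let $E$ be the free abelian group with basis $p_0,\dots,p_{d-1},o_1,\dots,o_{d-1}$. Put $o_0=0$ and
\[
q_j=p_j+o_j,\qquad P=\sum_{j=0}^{d-1}p_j,\qquad Q=\sum_{j=0}^{d-1}q_j.
\]
For a positive multiple $a$ of $d$, let $z\mapsto z[a]$ be the homomorphism from $E$ to the integer-valued functions on $\N$ defined as follows: $p_j[a]$ is the indicator of $\{i\le a:i\equiv j\pmod d\}$, and, for $j\ge1$, $o_j[a]$ is the indicator of $\{a+j\}$. Thus $P[a]$ and $Q[a]$ are the indicators of $[1,a]$ and $[1,a+d-1]$.

A \emph{word} is a finite sequence $w=(z_1,\dots,z_b)$ in $E$. Its \emph{realization} at positive multiples $a_1<\dots<a_b$ of $d$ is the function $\sum_tz_t[a_t]$. A word is \emph{admissible} if each of its realizations is the indicator of a nonempty set with gaps $\le d$.

Identify $E$ with $\Z^{2d-1}$. Take the free associative real algebra with unit on generators $\xi_\nu$ of weight $|\nu|$, where $\nu\in\Z_{\ge0}^{2d-1}\setminus\{0\}$. Let $\A$ be its quotient by the monomials of weight greater than $d$, and let $\A_j$ be the span of the monomials of weight $\ge j$. Then $1+\A_1$ is a group, and $1+\A_d$ is central in it. For $z\in E$ and for a word $w=(z_1,\dots,z_b)$, put
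\[
U(z)=1+\sum_{\nu\neq0}\binom z\nu\xi_\nu,\qquad U(w)=U(z_1)\cdots U(z_b).
\]
Note that $U(0)=1$. A mapping from $\Z$ or $\F(Y)$ into $1+\A_1$ will be called \emph{polynomial} if, for each $j$, its component of weight $j$ is polynomial of degree $\le j$. Products of such mappings are again polynomial.

\begin{lemma}\label{taylor}
Let $V\colon\F(Y)\to1+\A_1$ be polynomial, with $V(\emptyset)=1$. List the nonempty sets $u\subseteq Y$ with $|u|\le d$ in order of increasing cardinality. Then there are $V_u\in1+\A_{|u|}$ such that $V(y)=\prod_{u\subseteq y}V_u$ for all $y\subseteq Y$, the product being taken in this order.
\end{lemma}

\begin{proof}
Suppose that $V$ equals $1$ at all sets that precede $u$. Then $V(u)-1$ is the coefficient of $V$ at $u$, so it lies in $\A_{|u|}$. Put $V_u=V(u)$, and replace $V(y)$ by $V_u^{-1}V(y)$ for all $y\supseteq u$. The new mapping is polynomial, and it equals $1$ at $u$ and at all preceding sets. At the end of this process we have a mapping of degree $\le d$ that equals $1$ on all sets of cardinality $\le d$. Such a mapping is identically $1$.
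\end{proof}

\begin{proposition}\label{words}
There are admissible words $w_1,w_2,\dots$ and a polynomial mapping $W\colon\Z\to1+\A_1$ such that $W(0)=1$ and $W(n)=U(w_n)$ for all $n\ge1$. The letters of these words belong to a finite set, and the length of $w_n$ is at most $C(d)\,n$.
\end{proposition}

\begin{proof}
Let $Y$ consist of the following $3d-1$ words of length three, each having an \emph{index} $j$:
\[
(p_j,-p_j,0)\ \ (0\le j<d),\qquad(0,-o_j,0)\ \ (1\le j<d),\qquad(0,q_j,-q_j)\ \ (0\le j<d).
\]
Realized at $a<a'<a''$, they give minus the indicator of the residue class $j$ in the intervals
\[
[a+1,a'],\qquad[a'+1,a'+d-1],\qquad[a'+d,a''+d-1],
\]
respectively. For $y\subseteq Y$, let $w(y)$ be the letterwise sum of the members of $y$. The mapping $V(y)=U(w(y))$ is polynomial, and $V(\emptyset)=1$.

Let $Y^-$ consist of the words of the first two kinds, and $Y^+$ of the words of the last two kinds. We have $w(Y^-)=(P,-Q,0)$, $w(Y^+)=(0,P,-Q)$ and $w(Y)=(P,0,-Q)$. Therefore
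\begin{equation}\label{K}
V(Y^-)=V(Y^+)=V(Y)=K,\qquad\text{where }K=U(P)U(-Q).
\end{equation}

Call $y$ \emph{good} if each of $y\cap Y^-$ and $y\cap Y^+$ omits at least one index. Any $d$ consecutive integers in $[a+1,a''+d-1]$ lie in $[a+1,a'+d-1]$ or in $[a'+1,a''+d-1]$. So for good $y$, the realization of $w(y)$ is minus the indicator of a subset of $[a+1,a''+d-1]$ that does not contain $d$ consecutive integers.

Let $\cH$ be the group generated by the elements $V(y)$ with $y$ good. We claim that $K\in\cH$. Take the $V_u$ from Lemma~\ref{taylor}. Subsets of good sets are good, so induction on $|u|$ shows that $V_u\in\cH$ for all good $u$.

If $|u|\le d$ and $u$ is not good, then $|u|=d$, so $V_u$ is central. Such a set $u$ is contained in $Y^-$ or in $Y^+$, but not in both, since $|Y^-\cap Y^+|=d-1$. Let $Z^\pm$ be the product of the $V_u$ over those of these sets that lie in $Y^\pm$. By \eqref{K},
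\[
K\in Z^-\cH,\qquad K\in Z^+\cH,\qquad K\in Z^-Z^+\cH.
\]
The first and third relations give $Z^+\in\cH$. The second then gives $K\in\cH$, as claimed.

Write $K^{-1}=V(y_1)^{n_1}\cdots V(y_I)^{n_I}$ with good $y_i$ and $n_i\in\Z$. Choose a positive integer $D\ge\max_i|n_i|$ and put
\[
W(n)=U(-Q)\,V(y_1)^{n_1+Dn}\cdots V(y_I)^{n_I+Dn}\,U(P).
\]
By the binomial formula this mapping is polynomial, and $W(0)=U(-Q)K^{-1}U(P)=1$. For $n\ge1$ we have $W(n)=U(w_n)$, where $w_n$ consists of the letter $-Q$, then $n_i+Dn\geq0$ copies of $w(y_i)$ for $i=1,\dots,I$, and finally the letter $P$.

It remains to check that $w_n$ is admissible. Realize it at $a_1<\dots<a_b$. The first and last letters give the indicator of $[a_1+d,a_b]$. The blocks of three letters remove subsets of the intervals $[a_t+1,a_{t+2}+d-1]$, $t=2,5,\dots,b-3$. These intervals lie strictly inside $[a_1+d,a_b]$, and they are pairwise disjoint and nonadjacent. No block removes $d$ consecutive integers, so what remains is nonempty and has gaps $\le d$.
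\end{proof}

We also need the Erd\H os--Rado bound in Ramsey's theorem \cite{ER1}. If $N\ge\exp_{d-1}((2kb)^{C(d)})$, then every colouring of the $d$-element subsets of $[1,N]$ with $k$ colours has a homogeneous set of cardinality $b$.

\begin{proof}[Proof of Theorem~\ref{gaps}]
Extend $g$ to a polynomial mapping on $\Z^r$ and put $N=\lfloor r/d\rfloor-1$. The mapping
\[
E^N\to G,\qquad(z_1,\dots,z_N)\mapsto g\Bigl(\sum_tz_t[td]\Bigr)
\]
is polynomial. Let $f$ be obtained from it by Lemma~\ref{norm}. Then
\[
\log f(z)=\sum\binom{z_{t_1}}{\nu_1}\cdots\binom{z_{t_i}}{\nu_i}\,c(t_1,\dots,t_i;\nu_1,\dots,\nu_i),
\]
where the sum is over $i\ge1$, $t_1<\dots<t_i$, and nonzero $\nu_1,\dots,\nu_i$ of total weight at most $d$. Each coefficient has norm $\le M$ and lies in $\g_{|\nu_1|+\dots+|\nu_i|}$.

Let $m$ be as in the proof of Theorem~\ref{main}, and let $b\le Cm$ bound the lengths of $w_1,\dots,w_m$. Put $\delta=\eps/(C_1b^{d(d+1)})$, where $C_1=C_1(X)$ is large. Round the coordinates of the coefficients toward zero to multiples of $\delta$. Colour each set $\{t_1<\dots<t_d\}\subseteq[1,N]$ by the list of all rounded coefficients $c(t_1,\dots,t_i;\nu_1,\dots,\nu_i)$ with $i\le d$. There are at most $C\delta^{-C}$ colours. So if $r\ge\exp_{d-1}(C\eps^{-C})$, there is a homogeneous set of cardinality $b+d$. Let $J$ consist of its first $b$ elements. For $t_1<\dots<t_i$ in $J$, the rounded coefficient does not depend on $t_1,\dots,t_i$; denote it by $\bar c(\nu_1,\dots,\nu_i)$.

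Define a linear mapping $\Lambda\colon\A\to\g$ by $\Lambda(1)=0$ and $\Lambda(\xi_{\nu_1}\cdots\xi_{\nu_i})=\bar c(\nu_1,\dots,\nu_i)$. Since $\Lambda(\A_j)\subseteq\g_j$, the mapping $n\mapsto\exp\Lambda(W(n))$ from $\Z$ to $G$ is polynomial, and it equals $1$ at $n=0$. By Proposition~\ref{one} there is $n\in[1,m]$ with
\[
\rho\bigl(\exp(\Lambda(U(w_n)))x_0,x_0\bigr)<\eps/2.
\]

Form $z\in E^N$ by placing the letters of $w_n$, in order, at the first elements of $J$, and zeros elsewhere. The expansion of $\log f(z)$ has at most $Cb^d$ nonzero terms, and the binomial factors in them are bounded. Replacing $c$ by $\bar c$ turns this expansion into $\Lambda(U(w_n))$. Hence
\[
|\log f(z)|\le Cb^d,\qquad|\log f(z)-\Lambda(U(w_n))|\le Cb^d\delta,
\]
and \eqref{lip} gives $\rho(f(z)x_0,x_0)<\eps$. Finally, $w_n$ is admissible, so $f(z)x_0=g(\alpha)x_0$ for a nonempty set $\alpha\subseteq[1,r]$ with gaps $\le d$.
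\end{proof}

\section{Polynomial recurrence characterizes nilsystems}\label{S4}

We use the following standard facts (see \cite{AGH}, \cite{L}). The closure of an orbit in a nilsystem is minimal and uniquely ergodic, and it is the orbit of a closed subgroup. A minimal translation of a connected nilmanifold has all its nonzero powers minimal, and every nilmanifold of a connected group has minimal translations. In particular, a minimal pre-nilsystem is an inverse limit $X=\varprojlim X_j$ of minimal nilsystems under factor maps, and it has a unique invariant probability measure $\mu$.

\begin{lemma}\label{measure}
Let $(X,T)$ be a minimal pre-nilsystem, and let $B$ be the closed $\eps$-ball about $x$. If $R_\eps(x)$ is an IP$_r^*$-set, then $\mu(B)\ge r^{-2}$. If, moreover, $(X,T)$ is a nilsystem and $X$ is connected, then $\mu(B)\ge r^{-1}$. In that case, for a Riemannian metric, $\rate(\eps)\ge C^{-1}\eps^{-\dim X}$.
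\end{lemma}

\begin{proof}
Taking $n_1=\dots=n_r=n$, we see that $\N$ is covered by the sets $\{n\in\N:jn\in R_\eps(x)\}$, $j=1,\dots,r$. By unique ergodicity, the upper density of $R_\eps(x)$ in $\N$ is at most $\mu(B)$. So the $j$th set has upper density at most $j\mu(B)$, and $1\le r^2\mu(B)$. In the connected case $T^j$ is itself uniquely ergodic, so the $j$th set has upper density at most $\mu(B)$. Also, $\mu(B)\le C\eps^{\dim X}$ for a Riemannian metric.
\end{proof}

Next we bound the exponent in terms of the dimension alone. On a disconnected nilmanifold we use any metric that is Riemannian on each component.

\begin{lemma}\label{dim}
For every $k$ there is $e(k)$ such that every minimal nilsystem $(X,T)$ of dimension $\le k$ satisfies $\rate(\eps)\le C\eps^{-e(k)}$, with $C=C(X,T)$.
\end{lemma}

\begin{proof}
Let $X=G/\Gamma$ have $q$ components. They are permuted cyclically by $T$, which is bi-Lipschitz. Among any $q$ integers there is a nonempty subfamily whose sum is divisible by $q$. So if $\{n:qn\in R_\eps(x)\}$ is IP$_r^*$, then $R_\eps(x)$ is IP$_{qr}^*$. It therefore suffices to consider $T^q$ on the component $X'$ of $\Gamma$.

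Let $G^\circ$ be the identity component of $G$. Then $T^q$ is the translation by $a\gamma$, for some $a\in G^\circ$ and $\gamma\in\Gamma$. Write $X'=\widetilde G/\widetilde\Gamma$, where $\widetilde G$ is the universal cover of $G^\circ$. Conjugation by $\gamma$ induces a unipotent automorphism $A$ of $\widetilde G$ that preserves $\widetilde\Gamma$. The map $T^q$ acts on $X'$ by $y\widetilde\Gamma\mapsto\tilde aA(y)\widetilde\Gamma$, where $\tilde a$ is a lift of $a$.

The one-parameter group $(A^t)_{t\in\R}$ defines a connected, simply connected nilpotent group $\widetilde G\rtimes\R$ of dimension $\le k+1$, with the lattice $\widetilde\Gamma\rtimes\Z$. The corresponding nilmanifold contains $X'$ as a submanifold, on which $T^q$ is the translation by $\theta=(\tilde a,1)$. Apply Theorem~\ref{main} to this nilmanifold, with the lower central series and $g(\alpha)=\theta^{\sum_{i\in\alpha}n_i}$. Both the degree and $\kappa$ are bounded in terms of $k$.
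\end{proof}

The last lemma is topological. A related statement for nilspaces appears in \cite{GMV}.

\begin{lemma}\label{top}
Let $X=\varprojlim X_j$ be an inverse limit of minimal nilsystems. Then the factor maps $X_{j+1}\to X_j$ are smooth, and $\dim X_j\le\dim X$ for all $j$. If $X$ is finite-dimensional and locally connected, then $X\to X_j$ is an isomorphism for all large $j$.
\end{lemma}

\begin{proof}
The graph of $X_{j+1}\to X_j$ is an orbit closure in the product nilsystem, so it is the orbit of a Lie group. This group acts transitively on $X_{j+1}$ and on $X_j$, and the factor map is equivariant. Hence the factor map is a smooth, locally trivial fibre bundle. An embedded cube in $X_j$ can therefore be lifted successively to $X_{j+1},X_{j+2},\dots$, which gives an embedded cube in $X$. So $\dim X_j\le\dim X$.

If $\dim X<\infty$, then $\dim X_j$ is constant from some $j_0$ on, and the later factor maps are finite coverings, each of constant degree. Over an open ball $D\subseteq X_{j_0}$ all these coverings are trivial. The preimage of $D$ in $X$ is thus homeomorphic to $D\times F$, where the fibre $F$ is compact and totally disconnected. If $X$ is locally connected, then so is $F$, and hence $F$ is finite. All but finitely many of the coverings then have degree one.
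\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
(i) Suppose that $\rate(\eps)\le C\eps^{-C}$ for a compatible metric. By Theorem~\ref{BL}, $(X,T)$ is a pre-nilsystem. By Lemma~\ref{measure}, every closed $\eps$-ball has measure at least $C^{-2}\eps^{2C}$, so at most $C^2\eps^{-2C}$ such balls can be pairwise disjoint. Thus $X$ has finite box dimension, and hence finite Hausdorff dimension. The topological dimension does not exceed the Hausdorff dimension (\cite{HW}, Chapter~VII).

Conversely, let $X=\varprojlim X_j$ have dimension $k<\infty$. By Lemma~\ref{top}, $\dim X_j\le k$ for all $j$. Choose Riemannian metrics $\rho_j$ on the $X_j$, of diameter at most $1$, and view them as pseudometrics on $X$. The maps $X_j\to X_i$, $i\le j$, are Lipschitz. So Lemma~\ref{dim} gives constants $K_j$ such that each set
\[
\{n\in\Z:\rho_i(T^nx,x)<\eps\text{ for all }i\le j\}
\]
is IP$_r^*$ for some $r\le K_j\eps^{-e(k)}$.

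Choose a decreasing sequence $\delta_j$ with $0<\delta_j\le\min(2^{-j},1/K_j)$. Then $\rho=\sup_j\delta_j\rho_j$ is a compatible metric on $X$. If $\eps>\delta_1$, then $\rate(\eps)=1$. Otherwise let $j$ be the largest index with $\delta_j\ge\eps$. The set displayed above is then contained in $R_\eps(x)$, and so
\[
\rate(\eps)\le K_j\eps^{-e(k)}\le\eps^{-e(k)-1}.
\]

(ii) A minimal nilsystem is a finite-dimensional, locally connected pre-nilsystem, so it is polynomially recurrent by (i). Conversely, a polynomially recurrent minimal system is a finite-dimensional pre-nilsystem by (i). If it is also locally connected, then it is a nilsystem by Lemma~\ref{top}.
\end{proof}

\end{document}
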